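\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gcu}{\mathcal{G}^{\rm cu}}
\newcommand{\Get}{\mathcal{G}^{\rm et}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eCE}{\check{CE}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Harr}{Harr}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Spec}{Spec}

\title{Cocommutative coalgebras over an arbitrary field:\\ model structures and Koszul duality}
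\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the closed model structure of Chuang, Lazarev and Mannan on all cocommutative differential graded coalgebras, together with its Koszul duality, to every field of characteristic zero. A variant of it is shown to be Quillen equivalent to a model category of curved Lie algebras and curved morphisms. In positive characteristic the latter duality still holds as an equivalence of $\infty$--categories, but we prove that the weak equivalences of coalgebras are not those of any model structure.
\end{abstract}

\section{Introduction}

The homotopy theory of cocommutative differential graded (dg) coalgebras began with Quillen's work on rational homotopy types \cite{Quil}. Hinich \cite{Hini} showed that in characteristic zero the conilpotent ones form a closed model category (CMC), with no restriction on the grading, and that this CMC is Quillen equivalent to dg Lie algebras. Chuang, Lazarev and Mannan \cite{CLM} then dispensed with conilpotency. They constructed a CMC structure on all cocommutative dg coalgebras and a Quillen equivalence with formal coproducts of curved Lie algebras. Their ground field is algebraically closed and of characteristic zero.

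We determine what happens over an arbitrary field. The first hypothesis can be dropped, provided that formal coproducts are replaced by families over \'etale schemes (Theorems \ref{cmc} and \ref{etale}). The second is necessary: the weak equivalences in question are those of some CMC structure \emph{if and only if} the characteristic is zero (Corollary \ref{iff}). Koszul duality itself needs neither hypothesis. Over every field, once acyclic summands are treated as trivial, cocommutative dg coalgebras and curved Lie algebras have equivalent homotopy theories (Theorem \ref{duality}). In characteristic zero this is a Quillen equivalence (Theorem \ref{liecmc}).

There are several sequels to \cite{CLM}. Maunder \cite{Maun} replaced formal coproducts by marked curved Lie algebras. Booth and Lazarev \cite{Boot} obtained a Quillen equivalence between all curved coassociative coalgebras and curved algebras, and asked for a commutative--Lie analogue. Closest to the present paper is the work of Mallon and Wang \cite{Mall}. They extend the Harrison and Chevalley--Eilenberg functors to curved Lie algebras with curved morphisms, test weak equivalences by twisting at Maurer--Cartan elements, and obtain an equivalence of $\infty$--categories; their Lie side is a relative category rather than a CMC. Both \cite{Maun} and \cite{Mall} retain the two hypotheses on the field. We use the adjunction of \cite{Mall} and the same idea for weak equivalences. Theorem \ref{duality} removes both hypotheses, and Theorem \ref{liecmc} supplies the CMC structure on the Lie side. A CMC of \emph{complete} curved Lie algebras, designed to model spaces, is constructed in \cite{Camp}.

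In positive characteristic it is well known that symmetric powers of acyclic complexes need not be acyclic, and one usually passes to homotopy coherent structures, as in \cite{Bran, LeGr}. This difficulty only rules out particular choices of fibrations and cofibrations. Indeed Stanley \cite{Stan} found a CMC structure on commutative dg \emph{algebras} in spite of it. Our obstruction for coalgebras makes no assumption on fibrations or cofibrations. It comes from the behaviour of infinite products.

In \S\ref{pointsec} we describe a coalgebra by its points in finite extensions of the ground field, and define two classes of weak equivalences. The \emph{fine} equivalences generalize those of \cite{CLM}, and the \emph{coarse} equivalences ignore acyclic components. In \S\ref{curvedsec} we set up the adjunction with curved Lie algebras in any characteristic, and in \S\ref{dualsec} we prove that it is an equivalence of homotopy theories. Here quasi--isomorphisms of Lie algebras are replaced by quasi--isomorphisms of their enveloping algebras, which makes no difference in characteristic zero.

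In \S\ref{modelsec} we construct the CMC structures. Fibrations are described by formal smoothness, as in Pridham's approach to deformation theory \cite{Prid}, and we do not assume the model structures of \cite{Hini} or \cite{CLM}. We also obtain a CMC structure whose weak equivalences are the quasi--isomorphisms. In \S\ref{etalesec} we identify the Koszul dual of the fine structure, and \S\ref{possec} contains the obstruction in positive characteristic.

\section{Points and components}\label{pointsec}

Let $k$ be a field of characteristic $p\geq 0$. The letter $K$ always denotes a finite extension of $k$. Vector spaces are $\mathbb Z$--graded, differentials have degree $-1$, and commutative means $ab=(-1)^{|a||b|}ba$. Let $\V$ be the category of counital cocommutative dg coalgebras over $k$; counits are written $\eps$. Colimits in $\V$ are computed on underlying complexes, and every object is the union of its finite dimensional dg subcoalgebras \cite{Getz}, \cite[\S2]{CLM}. Thus $\V$ is locally finitely presentable.

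A \emph{test algebra} is a finite dimensional commutative dg algebra $R$, possibly zero. A coalgebra $C$ is determined by the functor
$$C(R)=\Hom(R^*,C)=\{z\in (R\otimes C)_0\mid \Delta z=z\otimes_R z,\ \eps z=1,\ dz=0\}.$$
If $S$ is a finite dimensional commutative graded algebra, we define $C^\#(S)$ in the same way, omitting the condition $dz=0$. Let $\Lambda=k[x]/x^2$ with $|x|=1$ and $dx=1$. Then $z\mapsto z+x\,dz$, with a sign depending on conventions, gives a bijection
\begin{equation}\label{sharp}
C^\#(S)\cong C(S\otimes\Lambda).
\end{equation}
In dual terms, a map of graded algebras $\phi\colon C^*\to S$ corresponds to the dg map $a\mapsto \phi(a)+x\phi(da)$. We call the elements of $C^\#(K)$ \emph{points} and those of $C(K)$ \emph{closed points}. A statement such as `$f$ is bijective on points' refers to all $K$.

A test algebra is a finite product of local graded algebras, whose residue fields lie in degree zero. This is a product of dg algebras, because an idempotent $a$ satisfies $(1-2a)da=0$ and $(1-2a)^2=1$. Passing to the limit as in \cite[\S2]{CLM}, every $C\in\V$ is a direct sum of \emph{components} $C_i$, with $C_i^*$ a local pseudo--compact dg algebra. If $K_i$ is its residue field, then $K_i^*$ lies in every nonzero graded subcoalgebra of $C_i$. A point of $C$ over $K$ is a component together with an embedding $K_i\to K$.

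As in \cite{CLM}, a local algebra is a \emph{Hinich algebra} if its maximal ideal $\m$ is stable under $d$, and is \emph{acyclic} otherwise. In the second case $dy$ is invertible for some $y$ of degree $1$, so that $d(y(dy)^{-1})=1$ and the homology vanishes. The closed points are those lying on Hinich components. For $c\in C(K)$ we let $C_c$ be the component of the $K$--coalgebra $K\otimes C$ containing $c$. It is a conilpotent dg coalgebra over $K$, and its formation commutes with further extension of scalars. A map $f\colon C\to D$ induces maps $f_c\colon C_c\to D_{f(c)}$.

\begin{lemma}\label{local}
Suppose $p=0$.

\noindent{\rm i)} The residue field of a local pseudo--compact dg algebra lifts uniquely to a subfield containing $k$. This subfield consists of cycles, and morphisms of local algebras respect these subfields.

\noindent{\rm ii)} A surjection from an acyclic local test algebra to a nonzero algebra has the form $S\otimes\Lambda\to S'\otimes\Lambda$, for a surjection $S\to S'$ of local graded algebras.
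\end{lemma}

\begin{proof}
i) Write the residue field as $k[t]/(q)$ with $q$ separable. By Hensel's lemma, roots of $q$ in the residue field of any local test algebra lift uniquely. This gives existence, uniqueness and naturality. If $q(a)=0$ then $q'(a)da=0$, so $da=0$.

ii) Let $R\to R'$ be the surjection and choose $x\in R_1$ with $dx=1$. Every $a\in R$ is uniquely of the form $a'+xa''$ with $a',a''$ cycles, namely $a''=da$. So $R=S\otimes\Lambda$ with $S=\ker d=dR$, as in \cite[\S3]{CLM}. Using the image of $x$ we have likewise $R'=S'\otimes \Lambda$ with $S'=dR'$, and $S\to S'$ is onto.
\end{proof}

Let $\Omega E$ denote the associative cobar construction of a conilpotent dg coalgebra $E$. A map of conilpotent coalgebras is a \emph{cobar equivalence} if $\Omega$ takes it to a quasi--isomorphism. For $p=0$ these are the weak equivalences of \cite{Hini}.

\begin{definition}
A map $f\colon C\to D$ in $\V$ is a \emph{coarse equivalence} if it is bijective on closed points and $f_c$ is a cobar equivalence for every closed point $c$. It is a \emph{fine equivalence} if in addition it is bijective on points.
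\end{definition}

Both classes satisfy the 2 of 3 rule and are closed under retracts. If $k$ is algebraically closed and $p=0$, the fine equivalences are exactly the weak equivalences of \cite{CLM}.

\begin{lemma}\label{qis}
A coarse equivalence is a quasi--isomorphism. If $p=0$, a quasi--isomorphism is bijective on closed points.
\end{lemma}

\begin{proof}
Let $\bar k$ be an algebraic closure. The homology of $\bar k\otimes C$ is the sum of the homologies of its Hinich components. These are the coalgebras $\bar k\otimes_K C_c$, indexed by $c\in\bigcup_{K\subset\bar k}C(K)$. A cobar equivalence is a quasi--isomorphism, since the bar construction $B$ preserves quasi--isomorphisms and $E\to B\Omega E$ is one. This proves the first claim. The classes $[c]$ are nonzero and lie in distinct summands, so a quasi--isomorphism is bijective on the indexing sets. Taking Galois invariants proves the second.
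\end{proof}

\section{Curved Lie algebras}\label{curvedsec}

If $p\neq2$, a \emph{Lie algebra} is a graded Lie algebra in which $[a,[a,a]]=0$ for odd $a$; for such $a$ we put $a^2=\frac12[a,a]$. If $p=2$, a Lie algebra is a graded restricted Lie algebra, with $a^2=a^{[2]}$ for all homogeneous $a$. Derivations of degree $-1$ must satisfy $d(a^2)=[da,a]$. We write $U\g$ for the enveloping algebra, which is the restricted one if $p=2$.

The Poincar\'e--Birkhoff--Witt (PBW) theorem \cite{Baht, Jaco} says that $\g\subset U\g$ and that ${\rm gr}\,U\g$ is a tensor product, over a homogeneous basis of $\g$, of algebras $k[a]/a^2$ (when $a^2$ is defined in $\g$) and $k[a]$ (otherwise). In particular the free Lie algebra $F(V)$ lies in the tensor algebra $T(V)=UF(V)$ and is graded by word length. If $p=0$ then $U\g$ is naturally isomorphic, as a complex, to the symmetric algebra of $\g$, so $U$ preserves and reflects quasi--isomorphisms.

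A \emph{curved Lie algebra} is a Lie algebra $\g$ with a derivation $d$ of degree $-1$ and an element $w\in\g_{-2}$, such that $d^2=[w,-]$ and $dw=0$. Homomorphisms preserving $d$ and $w$ are called \emph{strict}, and they define a category $\G(k)$. We use the familiar device of making $d$ inner: the \emph{extension} of $\g$ is the Lie algebra
$$\GG=\g\oplus k\delta,\qquad |\delta|=-1,\quad [\delta,a]=da,\quad \delta^2=w.$$
It has a projection $\pi$ onto the one dimensional Lie algebra $k\delta$. Conversely, every surjection $\pi\colon\GG\to k\delta$ arises in this way, once a lift of $\delta$ is chosen.

\begin{definition}
The category $\Gcu$ is the full subcategory of Lie algebras over $k\delta$ consisting of the surjections $\pi\colon\GG\to k\delta$ and the zero Lie algebra. The latter object is denoted $\varnothing$.
\end{definition}

A morphism $\GG\to\HH$ sending $\delta$ to $\delta+a$ is a homomorphism $f\colon\g\to\h$ with $fd=df+[a,f(-)]$ and $f(w)=w+da+a^2$. So $\Gcu$ is the category of curved Lie algebras and curved morphisms with an initial object adjoined, as in \cite{Mall}. It is closed under colimits among Lie algebras over $k\delta$, and each of its objects is a filtered colimit of finitely presented ones. Hence it is locally finitely presentable.

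For $C\in\V$ let $\Tw(C,\GG)$ be the set of \emph{twisting cochains}, that is, linear maps $\tau\colon C\to\GG$ of degree $-1$ with
$$\pi\tau=\delta\eps,\qquad \tau d+\tau*\tau=0.$$
Here $*$ is convolution in $\Hom(C,U\GG)$. By cocommutativity $\tau*\tau$ takes values in the span of brackets and squares, hence in $\GG$. When $C=R^*$, a twisting cochain is an element $\xi\in(R\otimes\GG)_{-1}$ with $\pi\xi=1\otimes\delta$ and $d\xi+\xi^2=0$, where $d$ comes from $R$. For $R=K$ these are the \emph{Maurer--Cartan elements}, and they form a set $\MC(\GG,K)$. Each of them defines a dg Lie algebra over $K$:
$$\GG^\xi=(K\otimes\g,[\xi,-]).$$

\begin{lemma}\label{adjunction}
There are functors $\Harr\colon\V\rightleftarrows\Gcu\colon\eCE$ and natural bijections
$$\Hom(\Harr C,\GG)\cong\Tw(C,\GG)\cong\Hom(C,\eCE\,\GG).$$
\end{lemma}

\begin{proof}
The functor $\Tw(-,\GG)$ takes colimits to limits and $\V$ is locally presentable, so $\eCE\,\GG$ exists. Put $\Harr 0=\varnothing$. If $C\neq0$, choose $e\in C_0$ with $\eps(e)=1$ and let $\sigma\colon C\to F(\Sigma^{-1}(C/ke))$ be the natural map of degree $-1$. There are a unique element $w$ and a unique derivation $d$ of this free Lie algebra such that
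\begin{equation}\label{cobar}
w\eps+d\sigma+\sigma d+\sigma*\sigma=0.
\end{equation}
Indeed evaluation at $e$ defines $w$, and the equation then defines $d$ on generators. Apply the derivation $\phi\mapsto d\phi-(-1)^{|\phi|}\phi d$ of the convolution algebra to (\ref{cobar}), and use (\ref{cobar}) once more. This gives $(dw)\eps+d^2\sigma-[w,\sigma(-)]=0$. Evaluating at $e$ we get $dw=0$, and then $d^2=[w,-]$.

Denote this curved Lie algebra by $L_eC$, and let $\Harr C$ be its extension. Equation (\ref{cobar}) says that $\tau=\delta\eps+\sigma$ is a twisting cochain. Given any $\tau'\in\Tw(C,\GG)$, use $\tau'(e)$ as the lift of $\delta$ to $\GG$. Then $\sigma'=\tau'-\tau'(e)\eps$ kills $e$, takes values in $\g$ and satisfies (\ref{cobar}). So it defines a strict map $L_eC\to\g$, whose extension is the unique morphism taking $\tau$ to $\tau'$.
\end{proof}

In particular the pair $(\Harr C,\tau)$ does not depend on $e$.

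Let $\Gamma(V)=\bigoplus_n(V^{\otimes n})^{S_n}$ be the cofree conilpotent cocommutative coalgebra on $V$. For a dg Lie algebra $\g$, the Chevalley--Eilenberg coalgebra $CE(\g)$ is the dg subcoalgebra $\Gamma(\Sigma\g)$ of $BU\g$. Maps to it from a conilpotent $E\in\V$ correspond to maps $\sigma\colon E\to\g$ of degree $-1$ which kill the base point and satisfy (\ref{cobar}) with $w=0$.

\begin{lemma}\label{CEpoints}
We have $(\eCE\,\GG)(K)=\MC(\GG,K)$ and $(\eCE\,\GG)_\xi=CE(\GG^\xi)$. Moreover
$$(\eCE\,\GG)^\#(S)=\{\xi\in(S\otimes\GG)_{-1}\mid\pi\xi=1\otimes\delta\}.$$
\end{lemma}

\begin{proof}
The first claim is the definition. Let $R=K\oplus\m$ be a Hinich test algebra over $K$. On $R$, both sides of the second claim give the set of $\eta\in(\m\otimes\g)_{-1}$ with $d\eta+[\xi,\eta]+\eta^2=0$. For the third use (\ref{sharp}). The element $\xi+x\xi'$ is a twisting cochain when $\pi\xi=1\otimes\delta$, $\xi'=-\xi^2$ and $[\xi',\xi]=0$. The last equation follows from the preceding one.
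\end{proof}

\section{Koszul duality}\label{dualsec}

\begin{definition}\label{lieweak}
A map $f\colon\GG\to\HH$ in $\Gcu$ is a \emph{weak equivalence} if, for every $K$, it induces a bijection $\MC(\GG,K)\to\MC(\HH,K)$ and quasi--isomorphisms $U(\GG^\xi)\to U(\HH^{f(\xi)})$ for all $\xi\in\MC(\GG,K)$.
\end{definition}

When $p=0$ the functor $U$ may be omitted here.

\begin{theorem}\label{duality}
Let $k$ be any field, and equip $\V$ with the coarse equivalences. The functors $\Harr$ and $\eCE$ preserve and reflect weak equivalences, and the unit and counit of their adjunction are weak equivalences. Hence they induce inverse equivalences between the $\infty$--categorical localizations of $\V$ and $\Gcu$, and in particular between the homotopy categories.
\end{theorem}

We need two lemmas, the first of which is classical (cf.\ \cite{Pridd}). Recall the K\"unneth theorem for Cotor: if $D,E$ are conilpotent graded coalgebras with zero differential, then the natural map
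\begin{equation}\label{kunneth}
\Omega(D\otimes E)\to\Omega D\otimes\Omega E
\end{equation}
is a quasi--isomorphism.

\begin{lemma}\label{localdual}
For a dg Lie algebra $\g$, the natural map $\Omega CE(\g)\to U\g$ is a quasi--isomorphism.
\end{lemma}

\begin{proof}
Filter both sides by the total number of factors from $\g$. These filtrations are increasing, exhaustive and bounded below, so it is enough to treat the associated graded map $\Omega\Gamma(\Sigma\g)\to{\rm gr}\,U\g$. In each weight its cone is a bicomplex with finitely many columns, so we may also suppose that $\g$ has zero differential. By PBW, (\ref{kunneth}) and passage to filtered colimits, we reduce to the case $\g=ka$. The map is then either the isomorphism $\Omega(k\oplus k\Sigma a)\to k[a]$ or the quasi--isomorphism $\Omega B(k[a]/a^2)\to k[a]/a^2$.
\end{proof}

The next lemma rests on the fact that a tensor algebra has no zero divisors. Thus if the longest words in $\eta\neq0$ have length $n$, the longest words in $\eta^2$ have length $2n$.

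\begin{lemma}\label{rigid}
The universal twisting cochain gives a bijection $$\tau\colon C(K)\to\MC(\Harr C,K).$$ For each $c\in C(K)$ there is a natural quasi--isomorphism $\Omega C_c\to U((\Harr C)^{\tau(c)})$.
\end{lemma}

\begin{proof}
The construction of $\Harr$ commutes with extension of scalars, so we may assume $K=k$, and also $C\neq0$. The map $\tau=\delta\eps+\sigma$ is injective on $C$, and it sends closed points to Maurer--Cartan elements.

Let $\xi=\delta+\eta$ be a Maurer--Cartan element, so $w+d\eta+\eta^2=0$. The words in $w$ have length at most $2$, and $d$ raises length by at most $1$. If the longest words in $\eta$ had length $n\geq2$, then nothing could cancel the part of $\eta^2$ of length $2n>n+1$. So $\eta$ is linear, and $\xi=\tau(c)$ for some $c\in C_0$ with $\eps(c)=1$. Now construct $\Harr C$ using $e=c$. Then $\xi=\delta$, and
$$0=\xi^2=w=-\sigma(dc)-(\sigma*\sigma)(c).$$
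The linear part gives $dc=0$. The quadratic part gives $\Delta c=c\otimes c$, since $\Delta c-c\otimes c$ lies in $\ker\eps\otimes\ker\eps$ and $\sigma$ is injective on $\ker\eps$. Thus $c\in C(k)$.

Keep $e=c$ and write $C=C_c\oplus C'$. By (\ref{cobar}), the dg algebra $U(L_cC)$ is the free product of $\Omega C_c$ and $A=T(\Sigma^{-1}C')$, where the differential of $A$ involves the full comultiplication of $C'$. Define $h$ on the augmentation ideal of $A$ by $h(\sigma y)=0$ and $h(\sigma y\cdot a)=-\eps(y)a$ for words $a$ of positive length. The counit axiom gives $dh+hd=1$. The free product is the direct sum of $\Omega C_c$ and of tensor products of complexes having this ideal as a factor. So the inclusion of $\Omega C_c$ is a quasi--isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{duality}]
The functor $\Harr$ preserves and reflects weak equivalences by Lemma \ref{rigid}, and $\eCE$ does so by Lemmas \ref{CEpoints} and \ref{localdual}. Let $C=\eCE\,\GG$. The composite
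$$\MC(\GG,K)=C(K)\stackrel{\tau}{\longrightarrow}\MC(\Harr C,K)\longrightarrow\MC(\GG,K)$$
is the identity, so the counit is bijective on Maurer--Cartan elements. In
$$\Omega CE(\GG^\xi)=\Omega C_\xi\longrightarrow U((\Harr C)^{\tau(\xi)})\longrightarrow U(\GG^\xi)$$
the first map is a quasi--isomorphism by Lemma \ref{rigid}, and the composite is one by Lemma \ref{localdual}. Hence the counit is a weak equivalence. By a triangle identity $\Harr$ takes the unit to a weak equivalence, so the unit is one too.
\end{proof}

\section{Model structures}\label{modelsec}

In this section and the next we assume $p=0$.

\begin{definition}
A map $f\colon C\to D$ in $\V$ is \emph{smooth} if
$$C^\#(S)\to C^\#(S')\times_{D^\#(S')}D^\#(S)$$
is onto for every surjection $S\to S'$ of finite dimensional local commutative graded algebras.
\end{definition}

\begin{theorem}\label{cmc}
Over any field of characteristic zero, $\V$ has the following two combinatorial CMC structures.

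\medskip\noindent
-- In the \emph{fine} structure the weak equivalences are the fine equivalences, and the fibrations are the smooth maps.

\medskip\noindent
-- In the \emph{coarse} structure the weak equivalences are the coarse equivalences, and the fibrations are the smooth maps which are surjective on points.

\medskip\noindent
In both, every injection is a cofibration. If $k$ is algebraically closed, the fine structure is that of \cite{CLM}.
\end{theorem}

\begin{theorem}\label{liecmc}
Over any field of characteristic zero, $\Gcu$ is a combinatorial CMC with the weak equivalences of Definition \ref{lieweak} and with the surjections as fibrations. The pair $\Harr,\eCE$ is a Quillen equivalence between the coarse structure on $\V$ and $\Gcu$.
\end{theorem}

A map is \emph{$I$--injective} if it has the right lifting property with respect to the set $I$. We use the recognition theorem \cite[Theorem 2.1.19]{Hove} in the following form. Let $J\subset I$ be sets of maps in a locally presentable category. Let $W$ be a class of maps which contains the identities, satisfies the 2 of 3 rule and is closed under retracts. Suppose that relative $J$--cell complexes lie in $W$, and that the $I$--injectives are exactly the $J$--injectives in $W$. Then $W$ is the class of weak equivalences of a CMC structure with generating cofibrations $I$ and generating acyclic cofibrations $J$. Four lemmas will verify these conditions.

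For $f\colon C\to D$ and $c\in C(K)$, let $P_c$ be the complex of primitive elements of $C_c$ which are killed by $f_c$.

\begin{lemma}\label{tangent}
If $f$ is smooth, then $f_c$ is a cobar equivalence if and only if $P_c$ is acyclic.
\end{lemma}

\begin{proof}
We work over $K$, writing $f\colon C\to D$ for $f_c$ and $P$ for $P_c$. First forget the differentials. By smoothness $f$ has the right lifting property for inclusions of finite dimensional conilpotent graded cocommutative coalgebras. It then has this property without the finiteness condition, by Zorn's lemma, since $E\subset E+E'$ is a pushout of $E\cap E'\subset E'$. In particular $f$ is onto on primitives.

A linear retraction of $C$ onto $P$ killing $c$ gives a map $\phi\colon C\to D\otimes\Gamma(P)$ over $D$ which is bijective on primitives. A map of conilpotent coalgebras which is injective on primitives is injective. So $\phi$ is injective, and the lifting property provides a left inverse. This left inverse is again bijective on primitives, hence injective. Therefore $\phi$ is an isomorphism of graded coalgebras.

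Write $LC$ for $L_cC$, so $ULC=\Omega C$. Let $N$ be the kernel of the surjection $LC\to LD$. Then $f$ is a cobar equivalence precisely when $N$ is acyclic. It suffices to show that the quotient of $N$ by the subcomplex $\Sigma^{-1}P$ is acyclic. Its differential is $d'+d''$, where $d'$ comes from the differential of $C$ and preserves length, while $d''$ comes from $\Delta$ and raises length by one.

For $d''$ alone, the map
$$L(D\otimes\Gamma(P))\to LD\times\Sigma^{-1}P,$$
with $\Sigma^{-1}P$ abelian, is a quasi--isomorphism. To see this apply $U$, and use (\ref{kunneth}) and Lemma \ref{localdual}. Taking kernels over $LD$, we find that $N/\Sigma^{-1}P$ is $d''$--acyclic. Now let $z$ be a cycle for $d'+d''$ in this quotient. Its part of greatest length is a $d''$--cycle, hence equal to $d''y$ with $y$ of length one less. Subtracting $(d'+d'')y$ shortens $z$, so $z$ is a boundary by induction.
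\end{proof}

Let $I_0$ be the set of injections between finite dimensional objects of $\V$, up to isomorphism. The pushout used in the last proof shows that every injection is a relative $I_0$--cell complex.

\begin{lemma}\label{inj}
A map $f\colon C\to D$ is $I_0$--injective if and only if it is smooth, it is surjective on points and on closed points, and every $P_c$ is acyclic.
\end{lemma}

\begin{proof}
Suppose $f$ is $I_0$--injective. Smoothness and the two surjectivity statements follow from (\ref{sharp}), on lifting against the duals of $S\otimes\Lambda\to S'\otimes\Lambda$, of $K\otimes\Lambda\to0$ and of $K\to0$. Now consider the inclusion of $K$--coalgebras $K\oplus Kt\subset K\oplus Kt\oplus Ks$, with $s,t$ primitive and $ds=t$. Its $K$--linear dual is a surjection of test algebras. Send $t$ to a given cycle of $P_c$ and $s$ to $0\in D_{f(c)}$. A lift shows that the cycle is a boundary in $P_c$.

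Conversely, we must lift against the dual of a surjection of test algebras $R\to R'$, and we may assume that $R$ is local, with residue field $K$. Suppose $R=S\otimes\Lambda$ is acyclic. If $R'\neq0$, the lift exists by smoothness and Lemma \ref{local}. If $R'=0$, factor the map through $K\otimes\Lambda$ and use also surjectivity on points.

Suppose $R$ is a Hinich algebra. It is a dg algebra over $K$ by Lemma \ref{local}. The map $R\to 0$ factors through $K$, so by surjectivity on closed points we may assume $R'\neq 0$. Filtering the kernel $N$ by the dg ideals $\m^iN$, we may further assume $\m N=0$. Let $z'\in C(R')$ and $y\in D(R)$ be compatible, and let $c\in C(K)$ be the reduction of $z'$. By smoothness there is a group--like $z\in R\otimes_KC_c$ of degree zero lifting both. Then $dz$ lies in $N\otimes_KC_c$ and is killed by $f$. Also
$$\Delta(dz)=dz\otimes z+z\otimes dz=dz\otimes c+c\otimes dz.$$
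Thus $dz$ is a cycle of the acyclic complex $N\otimes_KP_c$, say $dz=dt$ with $t$ in this complex. The element $z-t$ is closed and group--like, and is the required lift.
\end{proof}

\begin{lemma}\label{surj}
A map $f\colon\GG\to\HH$ in $\Gcu$ is surjective if and only if $\eCE(f)$ is smooth and surjective on points.
\end{lemma}

\begin{proof}
We may assume $\HH\neq\varnothing$, and we use Lemma \ref{CEpoints}. If $f$ is surjective, then so is
$$S\otimes\GG\to(S'\otimes\GG)\times_{S'\otimes\HH}(S\otimes\HH)$$
for every surjection $S\to S'$, including $K\to0$. The condition on $\pi\xi$ can be checked in $S\otimes\HH$, so this gives the required lifts. Conversely, surjectivity on points gives $\GG\neq\varnothing$. Smoothness for the square zero extensions $k\oplus kv\to k$, with $v$ of any degree, then shows that $\g\to\h$ is onto.
\end{proof}

\begin{lemma}\label{free}
A map $j\colon\GG\to\HH$ in $\Gcu$ with the left lifting property for all surjections is a weak equivalence.
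\end{lemma}

\begin{proof}
If $\GG=\varnothing$, the surjection $F(\HH)\to\HH$ has a section. No nonzero element of $K\otimes F(\HH)$ has square zero. So $\HH$ has no Maurer--Cartan elements, as required.

Otherwise put $V=\h$. The map to $\HH$ from the free product $\GG'=\GG*F(V)$ is surjective, so $j$ is a retract of $\GG\to\GG'$, and it is enough to treat this map. Comparing universal properties shows that
$$\GG'=\GG\ltimes F(U\GG\otimes V),$$
where $\GG$ acts on the generators by left multiplication. This commutes with extension of scalars, so we take $K=k$. A Maurer--Cartan element of $\GG'$ has the form $\xi+\eta$, where $\xi\in\MC(\GG,k)$ and $\eta\in F(U\GG\otimes V)$ satisfies $[\xi,\eta]+\eta^2=0$. The action of $\xi$ preserves length, so considering the longest words gives $\eta=0$. Hence $\GG$ and $\GG'$ have the same Maurer--Cartan elements.

By PBW we have $U\GG=U\g\oplus\xi\, U\g$, so left multiplication by $\xi$ is an acyclic differential on $U\GG\otimes V$. In characteristic zero the free Lie algebra on an acyclic complex is acyclic. Therefore $\GG^\xi\to(\GG')^\xi$ is a quasi--isomorphism.
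\end{proof}

\begin{proof}[Proof of Theorem \ref{cmc}]
Define sets of maps in $\V$ as follows, where $K$ runs over the finite extensions of $k$ and $S\to S'$ over the surjections in the definition of smoothness:
\begin{align*}
J_{\rm fi}&=\{(S'\otimes\Lambda)^*\to(S\otimes\Lambda)^*\},\\
J_{\rm co}&=J_{\rm fi}\cup\{0\to(K\otimes\Lambda)^*\},\\
I_{\rm co}&=I_0\cup\{K^*\oplus K^*\to K^*\},\\
I_{\rm fi}&=I_{\rm co}\cup\{(K\otimes\Lambda)^*\oplus(K\otimes\Lambda)^*\to(K\otimes\Lambda)^*\}.
\end{align*}
The maps in the last two lines are the codiagonals. We have $J_{\rm fi}\subset J_{\rm co}\subset I_0$. By (\ref{sharp}), the $J_{\rm fi}$--injectives and $J_{\rm co}$--injectives are the stated fine and coarse fibrations. Lifting against the two kinds of codiagonal expresses injectivity on closed points and on points. So by Lemmas \ref{tangent} and \ref{inj}, the $I_{\rm co}$--injectives are the coarse fibrations which are coarse equivalences, and the $I_{\rm fi}$--injectives are the fine fibrations which are fine equivalences.

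Let $j\colon C\to D$ be a relative $J_{\rm co}$--cell complex. By adjunction and Lemma \ref{surj}, $\Harr(j)$ has the left lifting property for surjections. So $j$ is a coarse equivalence, by Lemma \ref{free} and Theorem \ref{duality}. It is also injective. Suppose further that $j$ is a relative $J_{\rm fi}$--cell complex, and let $D'$ be the sum of the components of $D$ which meet $C$ nontrivially. Then $C$ and $D'$ have the same points. The inclusion $D'\subset D$ is smooth, and lifting $j$ against it gives $D'=D$. So $j$ is a fine equivalence.

The recognition theorem now gives both structures. Injections are cofibrations because they are relative $I_0$--cell complexes. It follows that the fine acyclic cofibrations are exactly the injective fine equivalences. For algebraically closed $k$ the same is true of the structure in \cite[\S\S3--4]{CLM}, by its definition. Two CMC structures with the same weak equivalences and acyclic cofibrations coincide.
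\end{proof}

\begin{proof}[Proof of Theorem \ref{liecmc}]
Since $\Gcu$ is locally presentable, Kan's transfer theorem \cite[Theorem 11.3.2]{Hirs} applies as soon as $\eCE$ takes relative $\Harr(J_{\rm co})$--cell complexes to coarse equivalences. It then gives a cofibrantly generated CMC structure whose fibrations and weak equivalences are detected by $\eCE$, and for which the adjunction is Quillen. The hypothesis holds by Lemmas \ref{surj} and \ref{free}. Lemma \ref{surj} identifies the fibrations. Theorem \ref{duality} identifies the weak equivalences and shows that we have a Quillen equivalence.
\end{proof}

\begin{remark}
Some cofibrations have to be non--injective. Indeed by Lemma \ref{inj} the codiagonal $k\oplus k\to k$ has the right lifting property for all injections, and it is not a quasi--isomorphism.
\end{remark}

It is shown in \cite[\S2]{CLM} that no CMC structure on $\V$ can be transferred from complexes. Nevertheless the quasi--isomorphisms can serve as weak equivalences. For conilpotent coalgebras, results of this kind are in \cite{Drum}.

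\begin{proposition}\label{qiscmc}
There is a combinatorial CMC structure on $\V$ with the cofibrations of the coarse structure and with the quasi--isomorphisms as weak equivalences.
\end{proposition}

\begin{proof}
Homology commutes with filtered colimits, so the quasi--isomorphisms form an accessible class. It contains the $I_{\rm co}$--injectives by Lemma \ref{qis}. By Smith's theorem \cite[Theorem 1.7]{Beke}, it remains to show that the coarse cofibrations which are quasi--isomorphisms are closed under pushout and transfinite composition. For this it suffices to prove that any such map $f\colon C\to D$ is injective.

Factor $f$ as an injection $C\to Z$ followed by an $I_0$--injective map. Let $Z'\subset Z$ be the sum of the components which are acyclic or meet $C$ nontrivially. Then $Z'$ and $C$ have the same closed points, so $Z'\to D$ is bijective on closed points by Lemma \ref{qis}. A point of $D$ which is not closed lifts to a point of $Z$ which is not closed, and so lifts to $Z'$. By Lemma \ref{inj} the map $Z'\to D$ is $I_{\rm co}$--injective. Hence the injection $C\to Z'$ factors through $f$.
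\end{proof}

\section{\'Etale families of curved Lie algebras}\label{etalesec}

The components of a coalgebra have varying residue fields. The Koszul dual of the fine structure has to record these fields, and the embeddings between them.

\begin{definition}
An object of $\Get$ is a family $(K_i,\g_i)_{i\in I}$, where $K_i$ is a finite extension of $k$ and $\g_i\in\G(K_i)$. A morphism to $(K'_j,\h_j)_{j\in J}$ consists of a function $i\mapsto j(i)$, embeddings $K'_{j(i)}\to K_i$ over $k$, and strict maps
$$f_i\colon\g_i\to K_i\otimes_{K'_{j(i)}}\h_{j(i)}.$$
It is a \emph{fibration} if every $f_i$ is surjective. It is a \emph{weak equivalence} if the function and all the embeddings are bijective, and each $f_i$ is either a quasi--isomorphism of dg Lie algebras or a map between Lie algebras with nonzero curvature.
\end{definition}

Thus an object is a curved Lie algebra over the \'etale $k$--scheme $\coprod_i\Spec K_i$. When $k$ is algebraically closed we recover the formal coproducts of \cite{CLM}, with the same fibrations and weak equivalences.

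\begin{lemma}\label{etalecmc}
These classes define a CMC structure on $\Get$.
\end{lemma}

\begin{proof}
First consider $\G(K)$, with the surjections and the two kinds of weak equivalence just described. This is the CMC of \cite[\S5]{CLM}; we check that $K$ need not be algebraically closed. Let $J$ consist of the maps from the initial object to the free objects on one generator. Let $I$ consist of $J$, the map from the initial object to $0$, and the inclusions of dg Lie algebras $F(v)\to F(u,v)$ with $du=v$, in all degrees. The $J$--injectives are the surjections. A dg Lie algebra admits no strict map to a Lie algebra with nonzero curvature, so the $I$--injectives are the surjective weak equivalences. A relative $J$--cell complex $\g\to\g'$ has a retraction, so the curvatures of $\g$ and $\g'$ vanish together. If they vanish then $\g'=\g*F(V\oplus dV)$, and the map is a quasi--isomorphism. So the recognition theorem applies.

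The category of \'etale $k$--schemes is equivalent to that of discrete Galois sets, so it has all limits and colimits. To $X=\coprod\Spec K_i$ attach the CMC $\G(X)=\prod\G(K_i)$. A map $\phi\colon X\to Y$ gives an extension of scalars $\phi^*\colon\G(Y)\to\G(X)$. This functor preserves filtered colimits, and it preserves limits because the field extensions are finite. So it has a left adjoint. It preserves fibrations and weak equivalences, so it is right Quillen.

Now $\Get$ is the Grothendieck construction of $X\mapsto\G(X)$. We apply the integral model structure of Harpaz and Prasma \cite[\S3]{Harp}, giving the base its trivial CMC structure, for which their hypotheses are automatic. In this case their theorem says that the Grothendieck construction of a diagram of CMCs and Quillen adjunctions over a bicomplete category is a CMC. A map $(\phi,f\colon\g\to\phi^*\h)$ is a fibration when $f$ is, and a weak equivalence when $\phi$ is invertible and $f$ is a weak equivalence.
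\end{proof}

\begin{theorem}\label{etale}
Over any field of characteristic zero, the fine structure on $\V$ is Quillen equivalent to $\Get$.
\end{theorem}

\begin{proof}
Let $\mathcal H(K)$ be the category of dg coalgebras over $K$ whose duals are local with residue field $K$. For $E\in\mathcal H(K)$ put $LE=L_eE$, where $e$ is the unique point. For $\g\in\G(K)$ let $CE(\g)$ be the component of $\eCE\,\GG$, formed over $K$, which contains the point $\delta$. By Lemma \ref{CEpoints} this extends our earlier notation. Strict maps $LE\to\g$ are the twisting cochains sending $e$ to $\delta$, and so are the maps $E\to CE(\g)$. Thus $L$ is left adjoint to $CE$. Both functors, with their twisting cochains, commute with finite extension of scalars. For $L$ this is clear, and for $CE$ it follows by evaluating on test algebras over the larger field.

By Lemma \ref{local}, decomposition into components identifies $\V$ with the category of families $(K_i,E_i)$ with $E_i\in\mathcal H(K_i)$, morphisms being defined as in $\Get$. So applying $L$ and $CE$ to each member of a family gives an adjunction $L\colon\V\rightleftarrows\Get\colon CE$.

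The curvature of $LE$ is $-\sigma(de)$, which vanishes exactly when $e$ is closed. In that case $ULE=\Omega E$. A map in $\V$ is bijective on points exactly when the associated map of \'etale schemes is invertible. Hence $f$ is a fine equivalence if and only if $Lf$ is a weak equivalence.

The point $\delta$ of $CE(\g)$ is closed exactly when $w=0$. In that case the counit $LCE(\g)\to\g$ is a quasi--isomorphism by Lemma \ref{localdual}. Otherwise both sides have nonzero curvature. So the counit is always a weak equivalence. As $L$ reflects weak equivalences, it follows that the unit is a weak equivalence and that $CE$ preserves weak equivalences.

It remains to check that $CE$ takes fibrations to smooth maps. Let $S$ be local with maximal ideal $\m$ and residue field $K$. By Lemmas \ref{local} and \ref{CEpoints}, an element of $CE((K_i,\g_i)_i)^\#(S)$ consists of an index $i$, an embedding $K_i\to K$ and an arbitrary element of $(\m\otimes_{K_i}\g_i)_{-1}$. In a lifting problem for $S\to S'$ the index and embedding are prescribed. What is left is a linear problem, which is solvable since $\m\to\m'$ and $f_i$ are surjective.
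\end{proof}

\section{Positive characteristic}\label{possec}

Now let $p>0$. Call $X\in\V$ \emph{weight acyclic} if it has an additional grading by nonnegative weights, respected by $\Delta$ and $d$, such that the part of weight zero is $k$ and the parts of positive weight are acyclic. Such an $X$ is conilpotent, and $X\to k$ is a filtered quasi--isomorphism in the sense of \cite{Hini}. It is also a fine equivalence, since in each positive weight $\Omega X$ has a finite filtration with acyclic quotients.

\begin{theorem}\label{nogo}
Neither $\V$ nor its full subcategory of conilpotent coalgebras has a CMC structure such that{\rm:}

\medskip\noindent
{\rm a)} $X\to k$ is a weak equivalence for every weight acyclic $X$,

\noindent
{\rm b)} every weak equivalence is a coarse equivalence.

\medskip\noindent
If $p$ is odd, this remains true when {\rm (b)} is weakened to{\rm:}

\medskip\noindent
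{\rm b$'$)} every weak equivalence is a quasi--isomorphism.
\end{theorem}

The idea is that acyclic fibrations are closed under infinite products, which forces cycles to be boundaries in a uniform way. We then use $p$--th powers to violate this uniformity. Note that (b) implies (b$'$), by Lemma \ref{qis}. Conilpotent coalgebras also have all products: one takes the component of the base point in the product in $\V$.

\begin{lemma}\label{uniform}
Suppose that either category has a CMC structure satisfying {\rm (a)} and {\rm (b$'$)}. Let $X$ be weight acyclic, and let $z_0,z_1,\ldots$ be primitive cycles in $X$ of the same degree. Then there are a conilpotent coalgebra $Z\supset X$ with $H(Z)=k$ and an integer $N$ such that{\rm:}

\medskip\noindent
{\rm i)} each $z_r$ is the boundary of an element of $Z$ on which $\m^N$ vanishes, where $\m$ is the maximal ideal of $Z^*$,

\noindent
{\rm ii)} if {\rm (b)} holds, each $\Sigma^{-1}z_r$ is the boundary in $\Omega Z$ of a combination of words of length at most $N$.
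\end{lemma}

\begin{proof}
Factor $X\to k$ as an acyclic cofibration $i\colon X\to Y$ followed by a fibration, which is acyclic by (a). Suppose that $i$ is not injective. Then it kills a nonzero primitive element, and hence a nonzero homogeneous primitive cycle $z$. The pushout of $i$ along $X\to X/kz$ is a map $X/kz\to Y$, and it is a weak equivalence. By (b$'$) we get $H(X/kz)=k$. This is false, as $z$ is a boundary in $X$. So $i$ is injective.

The map to $k$ from the countable product $Y^{\mathbb N}$ has the right lifting property for cofibrations, so it is a weak equivalence. Let $Z$ and $Q$ be the components of $Y$ and $Y^{\mathbb N}$ at the base points coming from $X$. They are direct summands, so $H(Z)=H(Q)=k$. If (b) holds then also $H(\Omega Q)=k$.

A primitive cycle is the same as a pointed map from a coalgebra $k\oplus kz$ with $z$ primitive and closed. So there is a primitive cycle $z\in Q$ whose image under the $r$--th projection $Q\to Z$ is $z_r$. Since $\eps(z)=0$, we have $z=dy$ for some $y\in Q$. By conilpotency some power of the maximal ideal of $Q^*$ vanishes on $y$, and the projections of $y$ give (i). If (b) holds then $\Sigma^{-1}z=d\omega$ for some $\omega\in\Omega Q$, and the projections of $\omega$ give (ii).
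\end{proof}

Both of our examples come from the dg Hopf algebra
$$A=k[v]\otimes k[u]/u^2,\qquad |v|=0,\quad |u|=1,\quad du=v,$$
in which $u$ and $v$ are primitive of weight one. It is weight acyclic, because $d(uv^n)=v^{n+1}$.

\begin{lemma}\label{odd}
If $p$ is odd, no CMC structure on either category satisfies {\rm (a)} and {\rm (b$'$)}.
\end{lemma}

\begin{proof}
Suppose there is one, and apply Lemma \ref{uniform} to $X=A$ and the primitive cycles $z_r=v^{p^r}$. Let $t_n\in A^*$ be dual to $v^n$ in the monomial basis. Then
$$t_mt_n=\binom{m+n}{n}t_{m+n},\qquad dt_n=t_{n-1}\,dt_1,$$
and $d$ is injective on the degree zero part of the maximal ideal of $A^*$.

Choose $b_0\in\m$ of degree zero restricting to $t_1$. If $b_r\in \m$ has degree zero, then $b_r^{p-1}db_r$ is a cycle, because the odd element $db_r$ has square zero. As $\m$ is acyclic, we can choose $b_{r+1}\in\m$ of degree zero with
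$$db_{r+1}=b_r^{p-1}db_r.$$
By induction $db_r\in\m^{r+1}$.

We claim that $b_r$ restricts to a nonzero multiple of $t_{p^r}$. We have
$$t_{p^r}^{\,p-1}\,dt_{p^r}=t_{p^r}^{\,p-1}\,t_{p^r-1}\,dt_1=\frac{(p^{r+1}-1)!}{((p^r)!)^{p-1}(p^r-1)!}\;dt_{p^{r+1}}.$$
The multinomial coefficient is prime to $p$ by Kummer's theorem, since adding $p-1$ copies of $p^r$ to $p^r-1$ involves no carries in base $p$. The claim follows by induction, using the injectivity of $d$. In particular $b_r(z_r)\neq0$.

On the other hand $z_r=dy_r$, where $\m^N$ vanishes on $y_r$. For $r\geq N$ this gives $b_r(z_r)=\pm(db_r)(y_r)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{even}
If $p=2$, no CMC structure on either category satisfies {\rm (a)} and {\rm (b)}.
\end{lemma}

\begin{proof}
Suppose there is one. Let $\mathfrak a\subset A$ be the dg Lie algebra spanned by $u$ and the $v^{2^i}$, $i\geq0$. By PBW we have $U\mathfrak a=A$. So the weight graded coalgebra $X=CE(\mathfrak a)$ is weight acyclic, by Lemmas \ref{localdual} and \ref{qis}. Apply Lemma \ref{uniform} to $X$ and $z_r=\Sigma v^{2^r}$.

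Write the canonical map $X\to\mathfrak a$ as $s\,u+\sum_it_i\,v^{2^i}$ with $s,t_i\in X^*$. Equation (\ref{cobar}) for this map says that
$$dt_0=s,\qquad dt_{i+1}=t_i^2.$$
We lift the $t_i$ to elements $b_i\in\m$ with $db_{i+1}=b_i^2$. Take any lift $b_0$. Given $b_i$ and a lift $b$ of $t_{i+1}$, the element $db-b_i^2$ is a cycle in the kernel of $Z^*\to X^*$. This kernel is acyclic, so $b$ can be corrected to the required $b_{i+1}$.

The map $(db_0)\,u+\sum_{i\leq r}b_i\,v^{2^i}$ from $Z$ to $A/(v^{2^{r+1}})$ now satisfies (\ref{cobar}) with $w=0$. So it defines a map of dg algebras
$$\theta_r\colon\Omega Z\to A/(v^{2^{r+1}}).$$
This sends generators into the span of $u$ and the $v^{2^i}$, and it sends $\Sigma^{-1}z_r$ to $v^{2^r}$.

Let $\Sigma^{-1}z_r=d\omega_r$, where $\omega_r$ has degree one and involves only words of length at most $N$. Then $\theta_r(\omega_r)$ is a combination of monomials $uv^n$ in which $n$ is a sum of fewer than $N$ powers of two. Its differential is $v^{2^r}$, so $uv^{2^r-1}$ must occur. But $2^r-1$ is not a sum of fewer than $r$ powers of two. This is a contradiction for $r\geq N$.
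\end{proof}

Lemmas \ref{odd} and \ref{even} prove Theorem \ref{nogo}.

\begin{remark}
For $p=2$ we do not know whether {\rm (b)} can be weakened to {\rm (b$'$)}. This does not affect the fine and coarse equivalences, which satisfy {\rm (a)} and {\rm (b)}.
\end{remark}

Together with Theorem \ref{cmc} and Proposition \ref{qiscmc}, we have shown:

\begin{corollary}\label{iff}
Let $k$ be any field. The fine equivalences are the weak equivalences of a CMC structure on $\V$ if and only if $k$ has characteristic zero. The same holds for the coarse equivalences and, among fields of characteristic other than two, for the quasi--isomorphisms.
\end{corollary}

\end{document}
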